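# A Closed-Form Upper Bound on the Early-Warning Sky Area of IndIGO-D

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a closed-form upper bound on the Fisher-matrix sky area of an inspiralling binary observed by the heliocentric decihertz interferometer IndIGO-D. The bound includes the time-dependent antenna pattern and marginalizes over distance, orientation and the intrinsic phase. Its basis is a sign-counting inequality: each unknown power-law coefficient in the phase costs at most half a year of Doppler data, whatever its exponent. For a GW170817-like binary tracked from five years before merger, the 90% area is below $9.1\times10^{-3}\,\mathrm{deg}^2$ eighteen months before merger and below $5.5\times10^{-3}\,\mathrm{deg}^2$ six months before merger. The existing Bayesian forecast, which uses the last three months of signal, gives $21\,\mathrm{deg}^2$ at one month and $0.27\,\mathrm{deg}^2$ at six hours. Two further dephasing terms of unknown size raise the six-month bound only to $6.6\times10^{-3}\,\mathrm{deg}^2$. These values hold for every ecliptic longitude, polarization angle and merger date.

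## I. Introduction

GW170817 showed how much can be learned when a gravitational-wave (GW) source is also found by telescopes [1]. Its optical counterpart was identified about eleven hours after the merger. Observing the first moments of such an event requires a position in advance. Decihertz detectors can supply one, because a binary neutron star (BNS) stays in their band for years.

Sharma, Tahelyani, Sengupta and Mitra [2] studied this prospect for IndIGO-D, an L-shaped interferometer in a heliocentric orbit. Their Bayesian analysis of a GW170817-like signal, started three months before merger, gave 90% areas of $21.18\,\mathrm{deg}^2$ one month before merger and $0.27\,\mathrm{deg}^2$ six hours before merger. We know of no stronger localization forecast for this detector.

Longer observations are known to help through the annual Doppler modulation [3]. Takahashi and Nakamura [4] found arcminute accuracy for DECIGO/BBO from a numerical Fisher matrix without antenna modulation. Scaling estimates and numerical forecasts followed for other decihertz concepts [5].

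The closest analytic result is that of Wen and Chen [6]. Their formula for long signals takes the waveform as known apart from its arrival time, so it describes the best case. Tissino *et al.* [7] recently tested it with injections and identified regimes where its assumptions fail. For a real binary, changes in the masses, spins and orientation can imitate part of the Doppler signal. The analogous interplay between position and spin-down fits is familiar for pulsars [8].

Here we bound this loss, and so obtain a limit on the area from the opposite side. To our knowledge it is the first closed-form upper bound on the Doppler sky area of a chirping source with unknown phase coefficients and orientation. The key step adapts the alternation argument of de la Vallée Poussin from approximation theory [9].

Section II specifies the orbit and the signal, and Sec. III gives the antenna pattern. We bound the cost of the phase parameters in Sec. IV A, derive the area bound in Sec. IV B, and evaluate it in Sec. IV C. Section V gives conclusions and limitations. All new numbers are evaluations of the formulas below, and no simulation is used.

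## II. Orbital configuration and signal model

The vertex spacecraft is at $R\hat r(t)$ on a circle of radius $R=1\,$AU, with period $P=2\pi/\omega=1\,$yr. Let $\hat z$ be the ecliptic pole and $\hat\theta=\hat z\times\hat r$. To leading order in the arm length, the orbits of Ref. [2] give the arm directions

$$
\vec L\equiv\hat l_1+i\hat l_2=e^{i\omega t}\left(\tfrac12\hat r+\tfrac{\sqrt3}{2}\hat z+i\hat\theta\right).\tag{1}
$$

The source lies in the direction $\hat n$, at ecliptic latitude $\beta$ and longitude $\lambda$. For a non-precessing binary, the dominant harmonic of the strain is

$$
h(t)=\mathcal A(t)\,\mathrm{Re}\!\left[Q(t)\,e^{i\Phi(t+R\,\hat n\cdot\hat r/c)}\right],\qquad Q=A_+F_++iA_\times F_\times .\tag{2}
$$

Here $A_+=(1+\cos^2\iota)/2$, $A_\times=\cos\iota$, and $\mathcal A=4(G\mathcal M/c^2)^{5/3}(\pi f/c)^{2/3}/d_L$. The frequency $f=\dot\Phi/2\pi$ increases with time.

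We make three standard approximations.

1. The response is taken in the long-wavelength limit. We use only $f<0.3\,$Hz, where $2\pi fl/c<0.007$ for arms of length $l=1000\,$km.
2. The noise-weighted norm has its adiabatic form [3], $\|h\|^2=\int w|Q|^2dt$, with $w=\mathcal A^2/S_n(f)$. For the noise curve of Ref. [2], $w$ increases with time in this band.
3. A change of parameters rescales $\mathcal A(t)$ by a constant. The neglected part is $\tfrac23\,\delta f/f$, about $4\times10^{-7}$ for a phase drift of one radian per month.

The stationary-phase Fourier phase $\Psi(f)$ has $N\ge2$ free coefficients. One is an additive constant, and the others multiply powers of $f$ with arbitrary fixed real exponents. Our baseline is $N=6$:

$$
\delta\Psi\in\mathrm{span}\{1,\ f,\ f^{-5/3},\ f^{-1},\ f^{-2/3},\ f^{-1/3}\}.\tag{3}
$$

This frees the coalescence phase and time and the four post-Newtonian (PN) coefficients through 2PN, with no priors. Appendix C shows that these functions also absorb the higher PN terms. A further power law, such as the leading eccentricity correction or the dipole term studied for IndIGO-D in Ref. [10], adds one to $N$.

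Up to a constant, $\Phi(t)=2\pi ft-\Psi(f)$ at the frequency where this expression is stationary. A change of coefficients therefore shifts the observed phase by $\Delta(t)=-\delta\Psi(f(t))$. The derivative $d\,\delta\Psi/df$ is a sum of $N-1$ real powers. Unless it vanishes identically, it has at most $N-2$ positive zeros, by Descartes' rule for real exponents [11]. Hence

$$
\dot\Delta\ \text{changes sign at most } N-2 \text{ times}.\tag{4}
$$

We use no other property of $\Delta$.

A sky displacement $\delta\hat n$ has orthonormal components $\delta\beta$ and $\delta\nu=\cos\beta\,\delta\lambda$. The marginalized Fisher matrix $\Gamma$ and the 90% area are defined by

$$
\delta\hat n^{T}\Gamma\,\delta\hat n=\min\|\delta h\|^2,\qquad \Delta\Omega_{90}=\frac{2\pi\ln10}{\sqrt{\det\Gamma}},\tag{5}
$$

where the minimum is over variations of all other parameters. With $x=\omega t-\lambda-\pi$, the displacement changes the Doppler phase by $\kappa g$, where

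$$
\kappa(t)=\frac{2\pi f(t)R}{c},\qquad g=\delta\beta\,\sin\beta\cos x-\delta\nu\,\sin x .\tag{6}
$$

## III. Antenna pattern functions

Write $F_++iF_\times=e^{-2i\psi}F$, with $\psi$ the polarization angle. Appendix A puts the cartwheel response [2, 3] in the form

$$
F=e^{-2i\lambda}p^4+e^{2i\lambda}q^4,\tag{7}
$$

$$
p=\frac{\sqrt{3(1+\sin\beta)}+\sqrt{1-\sin\beta}\,e^{-ix}}{\sqrt8},\qquad
q=\frac{\sqrt{3(1-\sin\beta)}-\sqrt{1+\sin\beta}\,e^{ix}}{\sqrt8}.
$$

The map $(\beta,x)\to(-\beta,x+\pi)$ conjugates $F$, which amounts to reversing the signs of $\psi$ and $\cos\iota$. We may therefore take $\beta>0$.

The moduli are $|p|^2=(1+u)/2$ and $|q|^2=(1-u)/2$, where

$$
u=s+C\cos x,\qquad s=\tfrac12\sin\beta,\qquad C=\tfrac{\sqrt3}{2}\cos\beta .
$$

Thus $|F|\ge\big||p|^4-|q|^4\big|=|u|$. Since $A_+\ge|A_\times|$, it follows that

$$
|Q|^2\ge u^2\cos^2\iota .\tag{8}
$$

We need three more properties of the response. Angle brackets denote averages over one year.

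First, the harmonic mean of $u^2(x)$ and $u^2(x+\pi)$ is

$$
W=\frac{(C^2\cos^2x-s^2)^2}{C^2\cos^2x+s^2}=C^2\cos^2x-3s^2+\frac{4s^4}{C^2\cos^2x+s^2}.
$$

Put $\sigma=\sqrt{s^2+C^2}$. From $\langle(C^2\cos^2x+s^2)^{-1}\rangle=1/(s\sigma)$ we obtain

$$
\begin{aligned}
W_c&\equiv\langle W\cos^2x\rangle=\tfrac38C^2-\tfrac32s^2+\frac{4s^4}{\sigma(\sigma+s)},\\
W_s&\equiv\langle W\sin^2x\rangle=\tfrac18C^2-\tfrac32s^2+\frac{4s^3}{\sigma+s}.
\end{aligned}\tag{9}
$$

Because $W$ is even in $x$,

$$
\langle Wg^2\rangle=W_c\sin^2\!\beta\;\delta\beta^2+W_s\,\delta\nu^2.\tag{10}
$$

Second, the yearly amplitude modulation constrains the orientation of the binary. Let $\chi=\arg Q$. Appendix B proves that for $\beta\le60^\circ$, every real $a$ and every complex $\zeta$,

$$
\left\langle|Q|^2\left[a+\mathrm{Re}(\zeta e^{-2i\chi})\right]^2\right\rangle\ge\frac{\cos^4\iota}{A_+^2}\,V|\zeta|^2,\tag{11}
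$$

where

$$
\begin{aligned}
V&=\frac{9\,\left(\Theta+\sin\Theta\cos\Theta-2\sin^2\Theta/\Theta\right)}{100\pi\,(11/6-\sin\beta)},\\
\Theta&=8\arccos\frac{21+10\sin\beta}{\sqrt{480(1+\sin\beta)}}-2\arcsin\frac1{16}.
\end{aligned}\tag{12}
$$

Third, the response varies slowly across the sky. If the polarization basis is parallel-transported with $\hat n$, Appendix A gives

$$
|\delta Q|\le A_+|\delta\hat n|.\tag{13}
$$

## IV. Localization capabilities of IndIGO-D

Let the observation last $M>N$ half-years, and define

$$
k=\left\lceil\frac{M-N}{2}\right\rceil .
$$

Let $K$ and $w_0$ be the initial, and therefore smallest, values of $\kappa$ and $w$.

### A. The cost of unknown phase parameters

The Doppler term reverses sign every six months. By Eq. (4), the intrinsic phase can follow only a limited number of these reversals. The following inequality makes this quantitative.

**Half-year rule.** *Let $Y=\Delta+\kappa g+Z$. Suppose that $\Delta$ is continuous, piecewise smooth and obeys Eq. (4), that $g(t+P/2)=-g(t)$, that $\kappa\ge K>0$, and that $|Z|\le z$. Let $U\ge0$ have period $P$, and let $U_h$ be the harmonic mean of $U(t)$ and $U(t+P/2)$. Then, with $y_+=\max(y,0)$,*

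$$
\int UY^2\,dt\ \ge\ kP\left\langle U_h\,(K|g|-z)_+^2\right\rangle .\tag{14}
$$

*Proof.* Fix $t$ in the first half-year with $g(t)\neq0$. Use a subscript $j$ for values at $t+jP/2$, with $j=0,\dots,M-1$. Writing $d_j=\Delta_{j+1}-\Delta_j$, we have

$$
Y_{j+1}-Y_j=d_j+(-1)^{j+1}(\kappa_j+\kappa_{j+1})\,g(t)+Z_{j+1}-Z_j .\tag{15}
$$

If $d_j\ne0$, then $\dot\Delta$ takes the sign of $d_j$ somewhere in the $j$th interval. The nonzero $d_j$ therefore change sign at most $N-2$ times. Assign signs to any vanishing $d_j$ without adding sign changes.

Call $j$ *good* if the sign of $d_j$ equals that of $(-1)^{j+1}g(t)$, and *bad* otherwise. In passing from $j$ to $j+1$, the label switches unless $d$ changes sign. There are $M-2$ such steps, so the label switches at least $M-N$ times. The labels thus form at least $M-N+1$ alternating runs, of which at least $k$ are good.

Choose one index from each of $k$ good runs. No two chosen indices are adjacent, so the pairs $\{j,j+1\}$ are disjoint. For each chosen index the first two terms of Eq. (15) cannot cancel, which gives

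$$
|Y_{j+1}-Y_j|\ge2\,(K|g|-z)_+ .
$$

The Cauchy–Schwarz inequality then yields

$$
U_jY_j^2+U_{j+1}Y_{j+1}^2\ \ge\ \tfrac12U_h\,(Y_{j+1}-Y_j)^2\ \ge\ 2U_h\,(K|g|-z)_+^2 .
$$

Hence $\sum_jU_jY_j^2\ge2kU_h(K|g|-z)_+^2$, which also holds trivially when $g(t)=0$. The right side has period $P/2$, and integrating over the first half-year gives Eq. (14). ∎

To interpret the rule, consider the idealized setting of Wen and Chen: constant frequency, uniform accumulation of the squared signal-to-noise ratio $\rho^2$, and no antenna modulation. Their Eq. (52), converted to 90% probability, is $\Delta\Omega_{\rm WC}=c^2\ln10/(\pi f^2R^2\rho^2\sin\beta)$. Setting $U=1$ and $z=0$ in Eq. (14) shows that marginalization retains at least a fraction $2k/M$ of the information in every sky direction. Therefore

$$
\Delta\Omega_{\rm WC}\ \le\ \Delta\Omega_{90}\ \le\ \frac{M}{M-N}\,\Delta\Omega_{\rm WC}.\tag{16}
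$$

Each phase parameter costs at most half a year of data, and the two sides agree for long observations.

This rate cannot be improved using Eq. (4) alone. Take $\Delta=-Kg$ on $N-2$ consecutive lobes of $g$, and $\Delta=0$ elsewhere. This function obeys Eq. (4) and removes exactly $N-2$ half-years of information.

### B. Upper bound on the sky area

We now restore the chirp and the antenna pattern. Let $E_-$ be $P$ times the sum of the values of $w$ at the start of each of the last $\lfloor M/2\rfloor$ full years of the observation. Let $E_+$ be any upper bound on $\int w\,dt$. Define $\mathcal G$ and $\xi>0$ by

$$
\frac{K^2}{\mathcal G}=\frac1{k\,w_0P\cos^2\iota}+\frac{A_+^2\,(W_c+W_s)}{V E_-\cos^4\iota},\qquad
\xi^2=\frac{A_+^2E_+}{\mathcal G\,\min(W_c\sin^2\beta,\;W_s)} .\tag{17}
$$

**Main result.** *In the model of Sec. II, suppose that $M>N$, $0<\beta\le60^\circ$, $\cos\iota\ne0$ and $\xi<1$. Then, for every longitude, polarization angle and starting date,*

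$$
\boxed{\ \Delta\Omega_{90}\ \le\ \frac{2\pi\ln10}{(1-\xi)^2\,\mathcal G\,\sin\beta\,\sqrt{W_cW_s}}\ }\tag{18}
$$

*For southern sources, replace $\beta$ by $|\beta|$.*

*Proof.* Write an arbitrary variation as $\delta h=\delta h_0+\delta h_1$, where $\delta h_1$ comes from the dependence of $Q$ on the sky position.

Changes of $\iota$, $\psi$ and the overall amplitude add to $Q$ a complex linear combination of $F_+$ and $F_\times$. Since $\cos\iota\neq0$, this combination can be written as $(a+ib)Q+\zeta\bar Q$, with $a,b$ real and $\zeta$ complex. Absorbing $b$ into $\Delta$ gives $\|\delta h_0\|^2=I_{\rm amp}+I_{\rm ph}$, where

$$
\begin{aligned}
I_{\rm amp}&=\int w|Q|^2\left[a+\mathrm{Re}(\zeta e^{-2i\chi})\right]^2dt,\\
I_{\rm ph}&=\int w|Q|^2\left[\Delta+\kappa g+\mathrm{Im}(\zeta e^{-2i\chi})\right]^2dt .
\end{aligned}
$$

Applying Eq. (11) to each full year gives

$$
I_{\rm amp}\ge E_-\frac{\cos^4\iota}{A_+^2}\,V|\zeta|^2 .\tag{19}
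$$

Equation (8) and the half-year rule, with $U=u^2$ and $z=|\zeta|$, give

$$
I_{\rm ph}\ge k\,w_0P\cos^2\iota\,\left\langle W(K|g|-|\zeta|)_+^2\right\rangle .\tag{20}
$$

An orientation error can thus hide part of the Doppler phase, but it then shows in the amplitude. Minkowski's inequality gives

$$
K\langle Wg^2\rangle^{1/2}\le\left\langle W(K|g|-|\zeta|)_+^2\right\rangle^{1/2}+|\zeta|\,(W_c+W_s)^{1/2}.\tag{21}
$$

Substituting Eqs. (19) and (20) and applying the Cauchy–Schwarz inequality, we find

$$
K^2\langle Wg^2\rangle\le\frac{K^2}{\mathcal G}\,(I_{\rm ph}+I_{\rm amp}),
$$

that is, $\|\delta h_0\|^2\ge\mathcal G\langle Wg^2\rangle$.

By Eqs. (13), (10) and (17),

$$
\|\delta h_1\|^2\le A_+^2E_+|\delta\hat n|^2\le\xi^2\mathcal G\langle Wg^2\rangle .
$$

The triangle inequality now gives $\|\delta h\|^2\ge(1-\xi)^2\mathcal G\langle Wg^2\rangle$ for all variations of the other parameters. As quadratic forms,

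$$
\Gamma\ \ge\ (1-\xi)^2\,\mathcal G\ \mathrm{diag}\left(W_c\sin^2\beta,\ W_s\right).
$$

Taking determinants proves Eq. (18). ∎

### C. Early warning for a GW170817-like binary

We take a detector-frame chirp mass $\mathcal M=1.198\,M_\odot$, $d_L=40\,$Mpc, $\iota=150^\circ$ and $|\beta|=14.75^\circ$. These values are representative of GW170817 [12], though not identical to the injection of Ref. [2]. We adopt the noise curve of that work,

$$
S_n=\left\{13.10\left(\frac{f}{0.1\,\mathrm{Hz}}\right)^{-4}+18.47\left[1+\left(\frac f{30\,\mathrm{Hz}}\right)^2\right]\right\}\times10^{-46}\,\mathrm{Hz}^{-1}.
$$

Let $\tau$ be the time to merger in years. The leading-order chirp gives

$$
f=0.2079\,\tau^{-3/8}\,\mathrm{Hz},\qquad wP=\frac{3.394\times10^4\,\tau^{-1/2}}{1+0.03795\,\tau^{3/2}},\tag{22}
$$

where we have dropped $(f/30\,\mathrm{Hz})^2<10^{-4}$. For data from $\tau_i$ to $\tau_f$ we may take $E_+=6.79\times10^4(\sqrt{\tau_i}-\sqrt{\tau_f})$. At this latitude, Eqs. (9) and (12) give $W_c=0.2400$, $W_s=0.0718$, $\Theta=2.160$ and $V=0.0192$.

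Table I lists the resulting bounds. We start at most five years before merger, the duration used for the horizon distances in Ref. [2].

**Table I.** Upper bounds on the 90% area for a GW170817-like binary. Areas are rounded upward.

| $\tau_i\to\tau_f$ (yr) | $N$ | $k$ | $K$ | $w_0P/10^4$ | $E_-/10^4$ | $\mathcal G/10^8$ | $\xi$ | Area (deg²) |
|---|---|---|---|---|---|---|---|---|
| 5 → 1.5 | 6 | 1 | 356.5 | 1.07 | 4.49 | 2.06 | 0.128 | 0.0091 |
| 5 → 1 | 7 | 1 | 356.5 | 1.07 | 6.17 | 2.63 | 0.125 | 0.0071 |
| 5 → 0.5 | 6 | 2 | 356.5 | 1.07 | 7.08 | 3.39 | 0.123 | 0.0055 |
| 5 → 0.5 | 8 | 1 | 356.5 | 1.07 | 7.08 | 2.91 | 0.133 | 0.0066 |
| 4 → 0.5 | 6 | 1 | 387.6 | 1.30 | 5.91 | 3.15 | 0.117 | 0.0058 |

Additional data cannot decrease $\Gamma$, so each bound also holds at all later times. The six-month bound is more than 3800 times smaller than the one-month area of Ref. [2], and about 49 times smaller than its six-hour area. Even eighteen months before merger, the bound is about 30 times smaller than that six-hour area.

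The gain comes from the earlier data, so there is no conflict with the three-month analysis of Ref. [2]. Equation (18) shows that the gain survives marginalization over the phase coefficients and the orientation.

Table II covers other latitudes and inclinations. As $|\cos\iota|$ increases, $\mathcal G$ increases and $\xi$ decreases, so each area column applies to a range of inclinations.

**Table II.** Upper bounds on the 90% area in deg², for $N=6$, $d_L=40\,$Mpc and data from 5 to 0.5 yr before merger.

| $\lvert\beta\rvert$ | $W_c$ | $W_s$ | $V$ | Area, $\lvert\cos\iota\rvert\ge\sqrt3/2$ | Area, $\lvert\cos\iota\rvert\ge1/2$ |
|---|---|---|---|---|---|
| 5° | 0.276 | 0.0906 | 0.0191 | 0.029 | 0.24 |
| 14.75° | 0.240 | 0.0718 | 0.0192 | 0.0055 | 0.028 |
| 30° | 0.136 | 0.0366 | 0.0132 | 0.0039 | 0.019 |
| 45° | 0.0365 | 0.0260 | 0.00538 | 0.0061 | 0.029 |
| 60° | 0.00873 | 0.0528 | 0.000877 | 0.071 | 0.66 |

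#### Electromagnetic follow-up

An area of $5.5\times10^{-3}\,\mathrm{deg}^2$ is about $20\,\mathrm{arcmin}^2$. Out to 100 Mpc it encloses only $0.6\,\mathrm{Mpc}^3$. The host galaxy could then normally be identified months ahead, and narrow-field instruments scheduled for the merger.

At fixed detector-frame mass, $\xi$ is independent of distance and the bound scales as $d_L^2$. Equation (8) gives $\rho^2\ge(s^2+C^2/2)E_-\cos^2\iota$, so $\rho>139$ for the third row of Table I. The same binary at 200 Mpc has $\rho>27$ and an area below $0.14\,\mathrm{deg}^2$ six months before merger.

## V. Conclusions and outlook

We have obtained a closed-form upper bound on the sky area of IndIGO-D with the phase coefficients, distance and orientation all unknown. It places a GW170817-like binary within $0.01\,\mathrm{deg}^2$ a year and a half before merger. The half-year rule behind it applies to any detector on a circular heliocentric orbit. It also turns the best-case formula of Wen and Chen into the two-sided estimate (16).

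The result has three limitations.

1. It bounds the Fisher area, which describes the main likelihood peak at high signal-to-noise ratio [13]. We have not excluded secondary peaks, such as the reflection in the ecliptic or the face-on/face-off pair found in Ref. [7].
2. For $N=6$ it requires at least 3.5 years of continuous data, so it does not cover binaries that merge early in a mission.
3. It gives no constraint for $|\beta|>60^\circ$, within a few degrees of the ecliptic, or for nearly edge-on binaries.

The constants in Eq. (18) are conservative. A multi-year Bayesian analysis would show how far below the bound the actual areas lie.

## Appendix A: Antenna pattern and its sky derivative

Write $\hat n=\cos\beta\,\hat e_1+\sin\beta\,\hat z$, with $\hat e_1$ in the ecliptic, and put $\hat e_2=\hat z\times\hat e_1$. Then

$$
\hat r=-\cos x\,\hat e_1-\sin x\,\hat e_2,\qquad \hat\theta=\sin x\,\hat e_1-\cos x\,\hat e_2 .
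$$

With $\vec m=\sin\beta\,\hat e_1-\cos\beta\,\hat z+i\hat e_2$, the reference polarization tensors satisfy $\epsilon^+_{ij}+i\epsilon^\times_{ij}=m_im_j$. The detector tensor is $D=\tfrac12(\hat l_1\hat l_1-\hat l_2\hat l_2)$, so

$$
F=D^{ij}m_im_j=\tfrac14\left[(\vec L^{*}\!\cdot\vec m)^2+(\vec L\cdot\vec m)^2\right].
$$

Using Eq. (1) and $e^{i\omega t}=-e^{i(x+\lambda)}$, we find

$$
\begin{aligned}
\vec L^{*}\!\cdot\vec m&=e^{-i\lambda}\left[\tfrac34(1+\sin\beta)+Ce^{-ix}+\tfrac14(1-\sin\beta)e^{-2ix}\right]=2e^{-i\lambda}p^2,\\
\vec L\cdot\vec m&=-e^{i\lambda}\left[\tfrac34(1-\sin\beta)-Ce^{ix}+\tfrac14(1+\sin\beta)e^{2ix}\right]=-2e^{i\lambda}q^2 .
\end{aligned}
$$

This proves Eq. (7).

Under parallel transport, $\delta\vec m=-(\delta\hat n\cdot\vec m)\,\hat n$, with $|\delta\hat n\cdot\vec m|=|\delta\hat n|$. Any other convention for the basis differs by a change of $\psi$, which is marginalized. The real vector $D\hat n$ has length at most $1/2$, and $|\vec m\cdot D\hat n|$ is the length of its part transverse to $\hat n$. Hence $|\delta F|=2|\delta\hat n|\,|\vec m\cdot D\hat n|\le|\delta\hat n|$. Since $|\delta Q|\le A_+|\delta F|$, Eq. (13) follows.

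## Appendix B: Orientation information in the amplitude

For a complex periodic function $H$, define

$$
\mathcal V[H]=\min_{\vartheta,\,a}\left\langle|H|^2\left[\cos(2\arg H-\vartheta)-a\right]^2\right\rangle .
$$

The left side of Eq. (11) is at least $|\zeta|^2\mathcal V[Q]$. We first reduce $\mathcal V[Q]$ to $\mathcal V[F]$, and then show that $\mathcal V[F]\ge V$.

*Inclination.* The minimizing $a$ is a weighted mean of a cosine, so $|a|\le1$. The functions $\cos(2\chi-\vartheta)-a$ with $|a|\le1$ are exactly the products $-2\sin(\chi-\chi_1)\sin(\chi-\chi_2)$. Therefore

$$
\mathcal V[H]=4\min_{\chi_1,\chi_2}\left\langle\frac{[\mathrm{Im}(He^{-i\chi_1})]^2\,[\mathrm{Im}(He^{-i\chi_2})]^2}{|H|^2}\right\rangle .
$$

Each $\mathrm{Im}(Qe^{-i\chi_j})$ is a real linear form in $(\mathrm{Re}F,\mathrm{Im}F)$ whose coefficient vector has length $c_j\ge|\cos\iota|$. It thus equals $c_j\,\mathrm{Im}(Fe^{-i\chi_j'})$ for some $\chi_j'$. Since $|Q|\le A_+|F|$,

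$$
\mathcal V[Q]\ge\frac{\cos^4\iota}{A_+^2}\,\mathcal V[F].\tag{B1}
$$

*Rate of rotation.* For $0<\beta\le60^\circ$, the maximum of $u$ is at least $\sqrt3/2$ and its minimum is at most zero. The set $u\ge3/5$ is therefore an interval $|x|\le x_*<\pi$. On this interval,

$$
|F|\ge\tfrac35,\qquad |p|^2\ge\tfrac45,\qquad |q/p|\le\tfrac12 .
$$

Write $F=e^{-2i\lambda}p^4(1+r)$, with $r=e^{4i\lambda}(q/p)^4$ and $|r|\le1/16$. Primes denote derivatives in $x$.

We have $|p|^2+|q|^2=1$ and $|p'|^2+|q'|^2=1/4$, so $|q'p-qp'|\le1/2$. This gives $|r'|\le4\cdot\tfrac18\cdot\tfrac12\cdot\tfrac54=\tfrac5{16}$, and hence $|[\arg(1+r)]'|\le1/3$.

Write $p=p_0+p_1e^{-ix}$, so that $p_0^2-p_1^2=(1+2\sin\beta)/4$. Direct differentiation gives

$$
|(\arg p^4)'|=2-\frac{1+2\sin\beta}{1+u}\le\frac32-\sin\beta .
$$

The angle $y=2\arg F$ therefore satisfies $|y'|\le2(11/6-\sin\beta)$.

*Range of rotation.* Since $p_0>p_1$, we have $\mathrm{Re}\,p>0$. At $x=\pm x_*$, $|p|^2=4/5$ and $\arg p=\mp\gamma$. The law of cosines gives

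$$
\cos\gamma=\frac{p_0^2-p_1^2+|p|^2}{2p_0|p|}=\frac{21+10\sin\beta}{\sqrt{480(1+\sin\beta)}} .
$$

Also $|\arg(1+r)|\le\arcsin(1/16)$. Thus $y$ covers an interval of length at least $16\gamma-4\arcsin(1/16)=2\Theta$. In our latitude range $0.12<\gamma<0.33$, so $0<\Theta<\pi$.

*Integration.* Changing variables from $x$ to $y$, and shifting $\vartheta$ to centre the interval, we obtain

$$
\mathcal V[F]\ge\frac1{2\pi}\cdot\frac9{25}\cdot\frac1{2(11/6-\sin\beta)}\ \min_{\vartheta,a}\int_{-\Theta}^{\Theta}[\cos(y-\vartheta)-a]^2\,dy .
$$

After minimization over $a$, the integral equals

$$
\cos^2\vartheta\left(\Theta+\sin\Theta\cos\Theta-\frac{2\sin^2\Theta}{\Theta}\right)+\sin^2\vartheta\,\left(\Theta-\sin\Theta\cos\Theta\right).
$$

The first bracket is the smaller, because $\Theta\cot\Theta<1$. Hence $\mathcal V[F]\ge V$, and Eq. (B1) proves Eq. (11).

## Appendix C: Higher post-Newtonian terms

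Equation (18) is proved for the phase model of Sec. II. Here we check that $N=6$ is adequate for a physical BNS.

Let $v=(\pi GM_{\rm tot}f/c^3)^{1/3}$ and $\ell=\ln v$. Between 5 and 0.5 yr before merger, $\ell$ spans an interval of half-width $\ell_0=\tfrac1{16}\ln10=0.144$. The functions in Eq. (3) span the kernel of

$$
\mathcal L=\partial_\ell(\partial_\ell-3)(\partial_\ell+1)(\partial_\ell+2)(\partial_\ell+3)(\partial_\ell+5).
$$

Let $\Psi_R$ be the phase beyond 2PN. Subtract the element of this kernel that matches $\Psi_R$ and its first five derivatives at the midpoint. The residual is the convolution of $\mathcal L\Psi_R$ with the Green function of $\mathcal L$. That function is the divided difference of $\mu\mapsto e^{\mu\ell}$ at the six characteristic roots, so its modulus is at most $|\ell|^5e^{5|\ell|}/5!$. The residual is therefore at most

$$
\frac{e^{5\ell_0}\ell_0^6}{6!}\,\sup|\mathcal L\Psi_R|<2.6\times10^{-8}\,\sup|\mathcal L\Psi_R| .
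$$

For equal masses without spin, the 3.5PN phase [14] gives, up to a constant,

$$
\Psi_R\simeq43.6\ln v-(103.5+30.6\ln v)\,v+106\,v^2 .
$$

Here $0.016<v<0.023$, and tidal terms are negligible. We have $\mathcal L\ln v=-90$, $\mathcal Lv=-288v$, $\mathcal L(v\ln v)=-288v(\ln v+7/4)$ and $\mathcal Lv^2=-840v^2$. These give $\sup|\mathcal L\Psi_R|<4.3\times10^3$, so the residual is below $1.2\times10^{-4}$ rad.

Such a residual enters the half-year rule as part of $Z$, and so adds to $|\zeta|$ in Eqs. (20) and (21). Allowing $3\times10^{-4}$ rad for the difference between two waveforms lengthens the axes of the bounding ellipses in Table I by less than 0.5%.
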